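\documentclass[aps,prc,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,bm}

\begin{document}

\title{Surface and curvature energies of magnetized strangelets without an infrared cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite-size energy of magnetized strangelets is usually obtained by inserting Landau levels into a zero-field density of states, a prescription that diverges and needs an infrared cutoff. We derive it instead from the Dirac equation with the MIT bag boundary condition. For any field, quark mass, temperature and chemical potential, the surface tension is reduced exactly to a trace over the wall, which we diagonalize for normal and tangential fields. The volume, surface and curvature terms of a spherical strangelet are then found in closed form through second order in the field. The zero-field part provides a derivation of Madsen's curvature ansatz. At second order the field raises the surface tension in every direction, so magnetic stabilization comes from the bulk. Apart from quantum oscillations, the changes in shape and surface charge are below one percent for typical parameters. In very strong fields the quark-gas tension of a wall tangent to the field grows as $\sqrt{\mathcal B\ln\mathcal B}$, even for massless quarks.
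\end{abstract}

\maketitle

\section{Introduction}

If strange quark matter (SQM) is more bound than nuclei \cite{BW}, finite lumps of it, called strangelets, may be stable. The same holds for the paired color flavor locked (CFL) phase \cite{MadsenCFL}. The mass and charge of a strangelet depend on its surface, and they are commonly computed in the liquid drop model (LDM), with a level density taken from the multiple reflection expansion \cite{BB}. For the MIT bag without a field, the surface term was given by Berger and Jaffe \cite{BJ}. The curvature term for massive quarks is an ansatz of Madsen \cite{Madsen}, supported by its limits and by shell model calculations.

Compact stars and heavy-ion collisions, where strangelets might form, have intense magnetic fields. Gonz\'alez Felipe, L\'opez Fune, Manreza Paret and P\'erez Mart\'{\i}nez \cite{GF} studied magnetized unpaired (MSQM) and paired (MCFL) strangelets at finite temperature. At $\mathcal B=5\times10^{18}$~G they found a lower energy per baryon, a relaxed surface tension, and a CFL charge reduced from $0.3A^{2/3}$ to $0.2A^{2/3}$, where $A$ is the baryon number. Their finite-size terms are the zero-field ones, with transverse momentum integrals replaced by Landau sums.

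This replacement is correct in the bulk. In the surface and curvature terms it makes the lowest Landau level diverge \cite{Chak,GF}. Later work has kept the replacement and removed the divergence with a momentum cutoff \cite{LG,HW} or with anomalous magnetic moments \cite{Chen}. The most developed versions \cite{LG,HW} distinguish parallel and transverse tensions. For free quarks both vanish at zero mass, and the transverse one also vanishes when only the lowest Landau level is filled.

The boundary value problem itself has been treated in other settings. These include magnetized slabs \cite{Sitenko}, cylinders \cite{CG} and planar bags in strong fields \cite{BLRS}. Boundary corrections to the susceptibility are known for nonrelativistic billiards \cite{NSA}, and weakly relativistic electrons in a sphere were studied in Ref.~\cite{GV}. We know of no derivation of the LDM coefficients of a magnetized bag.

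Our purpose is to give that derivation. We keep the model of Ref.~\cite{GF}: free quarks, a sharp wall and a uniform external field. The tools are standard. They are the mixed boundary conditions of the squared Dirac operator \cite{Vas}, the factorization of determinants at a boundary \cite{BFK}, and the uniform Bessel expansions used for the Casimir energy of the bag \cite{EBK}.

Section~\ref{sec2} derives the thermodynamical potential. Its main results are Eqs.~\eqref{wall}, \eqref{normal} and \eqref{tang} for arbitrary fields, and Eqs.~\eqref{wn}, \eqref{wt} and \eqref{wc} at order $\mathcal B^2$. Section~\ref{sec3} applies them to MSQM and MCFL strangelets, and Sec.~\ref{sec4} concludes.

\section{The magnetized bag at $T\neq0$ and $\mu\neq0$}
\label{sec2}

\subsection{Reduction to the boundary}

Consider one flavor with mass $m$, charge $q$ and $d=3$ colors. Let $b=|q\mathcal B|$, $\bm D=\nabla-iq\bm A$ and $\bm\pi=-i\bm D$. The Hamiltonian is $\bm\alpha\cdot\bm\pi+\beta m$, and the bag condition is $-i\beta\,\bm\alpha\cdot\bm n\,\psi=\psi$, with $\bm n$ the outward normal. Gluons do not couple to the field in this model and keep their usual contribution.

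Choose $\bm\alpha=\sigma_1\otimes\bm\sigma$ and $\beta=\sigma_2\otimes1$, and write $\psi=(\varphi,\chi)$. The Dirac equation becomes
\[
E\varphi=(\bm\sigma\cdot\bm\pi-im)\chi,\qquad E\chi=(\bm\sigma\cdot\bm\pi+im)\varphi .
\]
On the wall $\Pi_+\varphi=\Pi_-\chi=0$, where $\Pi_\pm=(1\pm\bm\sigma\cdot\bm n)/2$. The map $\varphi\to-\varphi$ reverses $E$. Positive levels therefore correspond one to one to solutions of $(\bm\sigma\cdot\bm\pi)^2\chi=(E^2-m^2)\chi$ with
\begin{equation}\label{bc}
\Pi_-\chi=0,\qquad \Pi_+\left(D_n+m+K/2\right)\chi=0 .
\end{equation}
Here $K$ is the sum of the principal curvatures. The second condition is $\Pi_+\varphi=0$, simplified with the tangential derivative of the first, $\Pi_-D_a\chi=\frac12(\bm\sigma\cdot\partial_a\bm n)\chi$.

The thermodynamical potential is a sum over fermionic Matsubara frequencies,
\begin{equation}\label{Om}
\Omega=-dT\sum_\omega W(\lambda_\omega),\qquad W(\lambda)=\ln\det\left[(\bm\sigma\cdot\bm\pi)^2+\lambda\right],\qquad\lambda_\omega=m^2+(\omega-i\mu)^2 .
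\end{equation}
We write $p=\sqrt\lambda$ and $k=\sqrt{E^2-m^2}$. The number of positive levels below $E$ is $\Phi(E)=\pi^{-1}\,\mathrm{Im}\,W|_{p=ik}$. Equation~\eqref{Om} consists of the Dirac sea energy and the gas term
\begin{equation}\label{gas}
\Omega^{\rm gas}=-d\int dE\,\Phi(E)\left[\frac1{e^{(E-\mu)/T}+1}+\frac1{e^{(E+\mu)/T}+1}\right].
\end{equation}
As usual, we discard the zero-field sea energy. We keep its field-dependent part, except in quantities labeled ``gas''. This part is independent of $T$ and $\mu$, so it does not affect quark numbers at given $\mu$.

For $T>0$ every $-\lambda_\omega$ lies off the spectrum and the Green function decays exponentially. A large bag then has the asymptotic expansion
\begin{equation}\label{ldm}
W=w_vV+\oint w_s(\theta)\,dS+w_cC+\dots,
\end{equation}
where $\theta$ is the angle between $\bm n$ and $q\bm{\mathcal B}$. The last term is written for a sphere, with $C=8\pi R$. We use the same subscripts for $\Omega$ and $\Phi$, and a superscript $(2)$ for terms of order $b^2$.

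Let $P(\lambda)$ map boundary data to the solution of $[(\bm\sigma\cdot\bm\pi)^2+\lambda]\chi=0$, and let $N=D_nP$. Define $M=\Pi_+(N+m+K/2)\Pi_+$ on the range of $\Pi_+$. Green's identity gives $\partial_\lambda N=P(\lambda^*)^\dagger P(\lambda)$. It also shows that the resolvent for Eq.~\eqref{bc} exceeds the Dirichlet resolvent by $P(\lambda)M^{-1}\Pi_+P(\lambda^*)^\dagger$. The trace of this difference is $\mathrm{Tr}\,M^{-1}\partial_\lambda M$, so
\begin{equation}\label{split}
W=W_D+\mathrm{Tr}\ln M ,
\end{equation}
where $W_D$ refers to the Dirichlet problem.

The ultraviolet divergences of $W$ are local and polynomial in $\lambda$. Those on the boundary have dimension at most two and cannot contain $\mathcal B^2$, while $W$ is even in $\mathcal B$ by charge conjugation. The field-dependent boundary terms are therefore finite. They are fixed by their $\lambda$ derivative and by their vanishing as $\lambda\to\infty$, so we may drop $\lambda$-independent constants at intermediate steps.

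\subsection{Surface term in an arbitrary field}

Cut space along a plane. The two halves, with outward normals $\pm\bm n$, define Dirac problems related by inversion. The cut thus changes $W$ by $2w_s$ per unit area.

For spin along ($\uparrow$) or against ($\downarrow$) $q\bm{\mathcal B}$, the Green function of the uncut space is
\begin{equation}\label{green}
G_{\uparrow,\downarrow}=e^{iq\int\bm A\cdot d\bm l}\int_0^\infty\frac{d\tau}{(4\pi\tau)^{3/2}}\frac{b\tau}{\sinh b\tau}
\exp\left[-(\lambda\mp b)\tau-\frac{r_\parallel^2}{4\tau}-\frac{b\,r_\perp^2}{4}\coth b\tau\right].
\end{equation}
Here $r_\parallel$ and $r_\perp$ are the separations along and across the field, and the phase is taken on the straight segment. For complex $\lambda$ the $\tau$ ray is rotated so that $\mathrm{Re}\,\lambda\tau>0$.

Let $g$ and $\tilde g$ be the operators on the plane with kernels $G$ and $D_nG$. The jump relation of the single-layer potential gives $N^\pm=(\frac12\pm\tilde g)g^{-1}$ for each spin, so that $N^++N^-=g^{-1}$. Projecting on $\bm\sigma\cdot\bm n=\pm1$ gives
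\begin{equation}
M^\pm=m+\tfrac12(1\pm\cos\theta)N^\pm_\uparrow+\tfrac12(1\mp\cos\theta)N^\pm_\downarrow .
\end{equation}
The argument leading to Eq.~\eqref{split} also applies to the uncut space, with $N^++N^-$ in place of $M$. The Dirichlet parts cancel in the difference, leaving
\begin{equation}\label{wall}
w_s(\theta)=\tfrac12\,\mathrm{tr}\left[\ln M^++\ln M^-+\ln2g_\uparrow+\ln2g_\downarrow\right],
\end{equation}
with the trace taken per unit area. This holds for all $b$ and $\theta$. For two orientations the operators commute.

\emph{Normal field.} On a Landau level, $N^\pm=1/(2g)=\sqrt{\lambda+2nb}$, with $n\ge0$ for spin $\uparrow$ and $n\ge1$ for spin $\downarrow$. Setting $c_0=1$ and $c_{n\ge1}=2$,
\begin{equation}\label{normal}
w_s(0)=\frac b{4\pi}\sum_nc_n\ln\left(1+\frac m{\sqrt{\lambda+2nb}}\right),\qquad
\Phi_s(0)=-\frac b{4\pi^2}\sum_{2nb<k^2}c_n\arctan\frac m{k_n},
\end{equation}
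where $k_n^2=k^2-2nb$. As $b\to0$ we recover the Berger--Jaffe result
\begin{equation}\label{BJ}
\Phi_s^{(0)}=-\frac1{4\pi^2}\left(E^2a+mk-\frac{\pi m^2}2\right),\qquad a=\arctan\frac mk .
\end{equation}
In place of $\arctan(m/k_n)$, the replacement rule has $\int_0^{k_n}dp_z\,|\vec p\,|^{-1}\arctan(m/|\vec p\,|)$ with $|\vec p\,|^2=p_z^2+2nb$. This diverges for $n=0$, whereas the exact term is at most $\pi/2$. The divergence is therefore an artifact of the rule.

\emph{Tangential field.} Let $k_1$ and $k_2$ be the momenta in the wall along and across the field, and let $\eta=\lambda+k_1^2$. In the half $z>0$ the two spin components obey $(Q^\dagger Q+\eta)\chi_\uparrow=0$ and $(QQ^\dagger+\eta)\chi_\downarrow=0$, with $Q=\partial_z+bz-k_2$. The decaying solutions are parabolic cylinder functions related by $\chi_\downarrow=Q\chi_\uparrow$. Hence
\begin{equation}\label{zeta}
N_\uparrow=-k_2+\frac\eta\zeta,\qquad N_\downarrow=k_2+\zeta,\qquad
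\zeta=\sqrt{2b}\,\frac{D_{-\eta/2b}(-k_2\sqrt{2/b})}{D_{-1-\eta/2b}(-k_2\sqrt{2/b})},
\end{equation}
and $2M=(\zeta^2+2m\zeta+\eta)/\zeta$. The other half follows from $k_2\to-k_2$, which sends $\zeta$ to $\bar\zeta$. Then $g_\downarrow=1/(\zeta+\bar\zeta)$ and $g_\uparrow=\zeta\bar\zeta g_\downarrow/\eta$. Multiplying the four factors in Eq.~\eqref{wall} gives
\begin{equation}\label{tang}
w_s(\tfrac\pi2)=\frac12\int\frac{dk_1dk_2}{(2\pi)^2}\ln\left\{\left[1+m(g_\uparrow+g_\downarrow)\right]^2+(\eta-m^2)(g_\uparrow-g_\downarrow)^2\right\},
\end{equation}
where, by Eq.~\eqref{green},
\begin{equation}\label{mehler}
g_{\uparrow,\downarrow}=\int_0^\infty d\tau\sqrt{\frac b{2\pi\sinh2b\tau}}\;
\exp\left[-(\eta\mp b)\tau-\frac{k_2^2}b\tanh b\tau\right].
\end{equation}

\emph{Strong field.} The levels at a tangential wall are the zeros of $M$, that is, $E^2=k_1^2+(m+\zeta)^2$. Let $b\to\infty$ at fixed $m$, $\mu$ and $T$. Only states with $|\eta|\ll b$ are occupied. For a guiding center at depth $\xi=k_2/b\gg b^{-1/2}$, Eq.~\eqref{zeta} then gives $\zeta\simeq\sqrt{b/\pi}\,e^{-b\xi^2}$.

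This extra mass equals $\mu$ at a depth $\xi_*$ with $2b\xi_*^2=\ln(b/\mu^2)+O(1)$. It changes from large to negligible over a width of order $1/(b\xi_*)\ll\xi_*$. The wall thus empties a layer of thickness $\xi_*$, and to leading logarithmic accuracy
\begin{equation}\label{strong}
\Omega_s^{\rm gas}(\tfrac\pi2)\simeq-\Omega_v^{\rm gas}\sqrt{\frac{\ln(b/\mu^2)}{2b}} .
\end{equation}
Since $-\Omega_v^{\rm gas}\propto b$, this tension grows as $\sqrt{b\ln b}$, also for $m=0$. By Eq.~\eqref{normal}, $\Omega_s^{\rm gas}(0)$ grows as $b$ for $m>0$ and vanishes for $m=0$.

\subsection{Surface term at second order}

A quadratic form in $\bm{\mathcal B}$ that is invariant under rotations about $\bm n$ is fixed by two orientations:
\begin{equation}\label{angle}
w_s^{(2)}(\theta)=w_s^{(2)}(0)\cos^2\theta+w_s^{(2)}(\tfrac\pi2)\sin^2\theta .
\end{equation}
The sum in Eq.~\eqref{normal} is a trapezoidal rule with step $2b$. Its first Euler--Maclaurin correction is
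\begin{equation}\label{wn}
w_s^{(2)}(0)=\frac{b^2}{24\pi}\,\frac m{p^2(p+m)} .
\end{equation}
With $\kappa^2=\lambda+k_1^2+k_2^2$, Eq.~\eqref{mehler} gives
\[
g_\uparrow+g_\downarrow=\frac1\kappa+\frac{b^2}{8\kappa^5}+\frac{5b^2k_2^2}{8\kappa^7}+\dots,\qquad g_\uparrow-g_\downarrow=\frac b{2\kappa^3}+\dots
\]
We insert these in Eq.~\eqref{tang} and average over directions, so that $k_{1,2}^2\to(\kappa^2-\lambda)/2$. With $\ell=\ln(1+m/p)$,
\begin{align}
w_s^{(2)}(\tfrac\pi2)&=\frac{b^2}{32\pi}\int_p^\infty d\kappa\left[\frac{m(7\kappa^2-5\lambda)}{\kappa^5(\kappa+m)}+\frac{\kappa^2+\lambda-2m^2}{\kappa^3(\kappa+m)^2}\right]\nonumber\\
&=\frac{b^2}{32\pi}\left[\frac5{4p^2}-\frac4{3mp}-\frac1{m^2}+\frac{2p}{m^3}+\frac{2(m^2-p^2)}{m^4}\,\ell\right].\label{wt}
\end{align}
Because $\lambda_\omega$ never vanishes, this expansion does not require $b\ll m^2$.

For $m=0$, dimensional analysis makes the coefficient of $b^{2j}$ in $w_s$ a multiple of $\lambda^{1-2j}$. Its Matsubara sum is proportional to $T\sum_\omega(\omega-i\mu)^{-2}=1/[4T\cosh^2(\mu/2T)]$ or to one of its $\mu$ derivatives. The surface term of massless quarks is therefore suppressed by $e^{-\mu/T}$ at every order in $b$.

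\subsection{Curvature term}

For a sphere we use units with $R=1$, so that $p$, $m$ and typical angular momenta are large quantities of the same order. In the symmetric gauge $D_n=\partial_r$ and
\begin{equation}
(\bm\sigma\cdot\bm\pi)^2=-\nabla^2-bX+\tfrac14b^2r_\perp^2,\qquad X=L_3+\sigma_3 .
\end{equation}
At order $b^2$ the last term is traced against a rotationally invariant operator. It can therefore be replaced by $b^2r^2/6$.

For orbital momentum $l$ put $\nu=l+\frac12$ and $s=\nu^2$. At $b=0$ one has $N=y-\frac12$, with $y=p\,\partial_p\ln I_\nu(p)$. Primes and dots will denote $\partial_\lambda$ and $\partial_s$, and $\delta$ the first-order change produced by the potential $r^2$. The radial equation in Riccati form gives
\begin{equation}\label{ric}
2\lambda y'+y^2=\lambda+s,\qquad(2\lambda\partial_\lambda+4+2y)\,\delta y=1 .
\end{equation}
The terms $-bX$ and $b^2r^2/6$ give large contributions that cancel. To make the cancellation explicit, define $\Delta=\partial_\lambda-\partial_s$ and $\hat\delta=\delta-2\partial_\lambda+\partial_s$. Then, for any $F$,
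\begin{equation}\label{ident}
sF''+\delta F=s\Delta^2F+\hat\delta F+\partial_s\left[s(\partial_\lambda+\Delta)F\right],
\end{equation}
and Eq.~\eqref{ric} implies $(2\lambda\partial_\lambda+4+2y)\,\hat\delta y=-4\Delta y$.

Let $\rho^2=\lambda+s$, $t=\lambda/\rho^2$ and $u=1-t$, so that $\Delta\rho=0$ and $\Delta t=\rho^{-2}$. Iteration in $1/\rho$ yields
\begin{align}
y&=\rho-\frac t2+\frac{4t-5t^2}{8\rho}-\frac{4t-18t^2+15t^3}{8\rho^2}+\frac{64t-752t^2+1768t^3-1105t^4}{128\rho^3}+\dots,\label{y}\\
\hat\delta y&=\frac1{\rho^3}+\frac{9t-6}{2\rho^4}+\frac{56-244t+221t^2}{8\rho^5}+\dots\label{dy}
\end{align}
Sums over half-integers $\nu$ and positive integers $n$ are done with the Euler--Maclaurin formulas
\begin{equation}\label{EM}
\sum_\nu2\nu F(\nu^2)=\int_0^\infty\!F\,ds+\frac{F(0)}{12}-\frac{7\dot F(0)}{480}+\dots,\qquad
\sum_n2nF(n^2)=\int_0^\infty\!F\,ds-\frac{F(0)}6+\dots
\end{equation}

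\emph{Dirichlet part.} The determinant in each partial wave is the regular solution evaluated at $R$. Up to a constant, each wave therefore contributes $y$ to $R\partial_RW_D$. At $b=0$, Eqs.~\eqref{y} and \eqref{EM} give the curvature term $2(\frac7{12}+\frac1{12})p=4p/3$.

The mean of $X^2$ at fixed $l$ is $(s+\frac{11}4)/3$. At second order we thus have
\[
\frac3{b^2}R\partial_RW_D^{(2)}=\sum_\nu2\nu\left(sy''+\delta y+\tfrac{11}4y''\right).
\]
After Eqs.~\eqref{ident} and \eqref{EM} are applied, the contributions to this sum are
\[
\begin{array}{l|ccc}
&p^{-1}&p^{-2}&p^{-3}\\\hline
\int s\Delta^2y\,ds&-5/3&3/8&-67/280\\
\int\hat\delta y\,ds&2&-3/4&151/420\\
\frac{11}4\int y''\,ds&-11/8&11/8&-77/192\\
\text{terms at }s=0&1/24&-1/24&-23/960\\\hline
\text{total}&-1&23/24&-32/105
\end{array}
\]
The columns scale as $R^3$, $R^2$ and $R$, so
\begin{equation}\label{WD}
\frac6{b^2}W_D^{(2)}=-\frac2{3p}+\frac{23}{24p^2}-\frac{64}{105p^3}.
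\end{equation}
The first term gives the known bulk value $w_v^{(2)}=-b^2/(12\pi p)$.

\emph{Boundary part.} Put $Y=y+m+\frac12=\rho+m+u/2+\dots$. The range of $\Pi_+$ contains one multiplet for each total angular momentum $j=n-\frac12$. It is an equal-weight combination of the waves $\nu=n\pm\frac12$. Writing $\langle\cdot\rangle$ for the mean over these two waves, the eigenvalue of $M$ at $b=0$ is $M_n=\langle Y\rangle$, with multiplicity $2n$.

The zero-field curvature term of $\mathrm{Tr}\ln M$ is then $\int ds\,u/[2(\rho+m)]$. Adding $4p/3$,
\begin{equation}\label{madsen}
w_c^{(0)}=\frac1{8\pi}\left[\frac p3+m\ln(p+m)-\frac{p^2}m\ell\right],\qquad
\frac{d\Phi_c^{(0)}}{dk}=\frac1{6\pi^2}\left[1-\frac{3k}{2m}\arctan\frac mk\right].
\end{equation}
This is exactly Madsen's ansatz \cite{Madsen} for two spin states.

In the field, $Y$ becomes $Y-bXY'+\frac12b^2X^2Y''+\frac16b^2\delta Y$. The diagonal elements of $X$ are $\gamma j_3$, with Land\'e factor $\gamma=n/\nu$. In addition, $X$ connects the multiplets $n$ and $n+1$ through their common wave $\nu=n+\frac12$. The squared matrix element is $\frac14(1-j_3^2/\nu^2)$, whose sum over $j_3$ is $(\nu^2-\frac14)/(3\nu)$. Expanding the logarithm,
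\begin{align}
\frac6{b^2}(\mathrm{Tr}\ln M)^{(2)}={}&\sum_n2n\left\{\left(n^2-\tfrac14\right)\left[\frac{\langle\gamma^2Y''\rangle}{M_n}-\frac{\langle\gamma Y'\rangle^2}{M_n^2}\right]+\frac{\langle\delta Y\rangle}{M_n}\right\}\nonumber\\
&+\sum_n\left\{\frac{\nu^2-\frac14}{2\nu}\left[\frac{Y''}{M_n}+\frac{Y''}{M_{n+1}}-\frac{Y'^2}{M_nM_{n+1}}\right]\right\}_{\nu=n+1/2}.\label{exact2}
\end{align}

We now expand the means about $s=n^2$, using $\langle F\rangle=F+\dot F/4+s\ddot F/2+\dots$. The omitted terms are two powers of $R$ below the surface term, up to a logarithm. Equation~\eqref{exact2} becomes
\[
\sum_n2n\,(s\partial_\lambda^2+\delta)\ln M_n+\int_0^\infty ds\left[\frac{Y''-s\dot Y''}Y+\frac{sY'\dot Y'-Y'^2/2}{Y^2}\right].
\]
To the required order,
\[
\Delta M_n=\Delta Y-\tfrac12\ddot Y,\qquad\Delta^2M_n=\Delta^2Y-\Delta\ddot Y,\qquad\hat\delta M_n=\hat\delta Y+\tfrac12\ddot Y .
\]
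Applying Eqs.~\eqref{ident} and \eqref{EM} to $\ln M_n$ then gives
\begin{equation}\label{UU}
\frac6{b^2}(\mathrm{Tr}\ln M)^{(2)}=-\frac1{12(p+m)}\left(\frac1p-\frac1{p^2}\right)+\int_0^\infty ds\left(\frac{U_1}Y+\frac{U_2}{Y^2}\right),
\end{equation}
where Eqs.~\eqref{y} and \eqref{dy} give
\begin{align*}
U_1&=\hat\delta Y+s\Delta^2Y+Y''-s\dot Y''+\tfrac12\ddot Y-s\Delta\ddot Y=\frac{5-13u}{8\rho^3}+\frac{4-39u+57u^2}{4\rho^4}+\dots,\\
U_2&=sY'\dot Y'-\tfrac12Y'^2-s(\Delta Y)^2+s\ddot Y\Delta Y=-\frac{1+3u}{8\rho^2}+\frac{15u^2-5u}{8\rho^3}+\dots
\end{align*}

The leading order of Eq.~\eqref{UU}, added to the second term of Eq.~\eqref{WD}, is
\begin{equation}\label{check}
\frac{23}{24p^2}-\frac1{mp}+\frac1{3m(p+m)}-\frac1{2m^2}+\frac p{m^3}+\frac{m^2-p^2}{m^4}\,\ell .
\end{equation}
This equals $8\pi[w_s^{(2)}(0)+2w_s^{(2)}(\frac\pi2)]/b^2$, as Eq.~\eqref{angle} requires. The plane and sphere calculations thus check each other for every mass.

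The next order of Eq.~\eqref{UU} is
\[
\frac1{12p^2(p+m)}+\int_p^\infty d\rho\left[\frac{4-39u+57u^2}{2\rho^3(\rho+m)}+\frac{43u^2-15u}{8\rho^2(\rho+m)^2}+\frac{u+3u^2}{4\rho(\rho+m)^3}\right].
\]
Integrating by parts twice and adding the last term of Eq.~\eqref{WD}, we obtain
\begin{equation}\label{wc}
w_c^{(2)}=\frac{b^2}{48\pi}\left[-\frac{64}{105p^3}+\frac1{3p^2(p+m)}+\frac52J\right],
\end{equation}
where
\begin{align*}
J&=\int_p^\infty d\rho\,\frac{(\rho^2-p^2)(2\rho^2-3p^2)}{\rho^7(\rho+m)}\\
&=\frac1{4mp^2}-\frac{14}{15m^2p}-\frac7{4m^3}+\frac{4p}{m^4}+\frac{3p^2}{2m^5}-\frac{3p^3}{m^6}+\frac{(m^2-p^2)(2m^2-3p^2)}{m^7}\,\ell .
\end{align*}
Heavy quarks provide a second check. To first order in $1/m$, Eq.~\eqref{bc} acts as a Dirichlet wall moved outward by $1/(2m)$. The $1/m$ terms of Eq.~\eqref{UU} are $-1/(mp)+23/(24mp^2)$, which is indeed $(2m)^{-1}\partial_R$ of the first two terms of Eq.~\eqref{WD}.

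\subsection{Degenerate limit}

Inserted in Eq.~\eqref{Om}, the results \eqref{wn}, \eqref{wt} and \eqref{wc} give absolutely convergent sums at any $T>0$. For $T\ll\mu-m$ these sums become integrals, up to terms of order $T^2$. Rotating the contour gives $\Omega_{s,c}^{(2)}=d\int_\mu^\infty\Phi^{(2)}_{s,c}\,dE$, with
\begin{align}
\Phi_s^{(2)}&=\frac{b^2m\cos^2\theta}{24\pi^2kE^2}+\frac{b^2\sin^2\theta}{16\pi^2}\left[\frac2{3mk}+\frac k{m^3}-\frac{E^2a}{m^4}\right],\label{Phis}\\
\Phi_c^{(2)}&=\frac{b^2}{48\pi^2}\left[-\frac{64}{105k^3}+\frac1{3kE^2}+\frac7{3m^2k}+\frac{10k}{m^4}+\frac{15k^3}{2m^6}-\frac{5E^2(3E^2-m^2)a}{2m^7}\right].
\end{align}
The integrals are elementary. With $x=m/\mu$ and $v=\sqrt{1-x^2}$,
\begin{equation}\label{final}
\Omega^{(2)}=-\frac{db^2}{12\pi^2}V\ln\frac{\mu(1+v)}\Lambda
+\frac{db^2}{48\pi^2m}\oint\left(h_n\cos^2\theta+h_t\sin^2\theta\right)dS+\frac{db^2}{48\pi^2m^2}\,h_c\,C,
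\end{equation}
where
\begin{align}
h_n&=2(1-v),\qquad h_t=\frac{\arcsin x-xv}{x^3}-\frac23,\\
h_c&=-\frac{64}{105}\left(\frac1v-1\right)+\frac{1-v}3-\frac{11}{45}+\frac{(9-5x^2)\arcsin x-xv(9+x^2)}{6x^5}.
\end{align}
For small $x$ these behave as $x^2$, $x^2/5$ and $-2x^2/105$.

The scale $\Lambda$ appears only in the standard bulk term. It fixes the $\mathcal B^2$ part of the bag constant, which the model does not determine. Discarding the bulk sea energy, as in Ref.~\cite{GF}, amounts to $\Lambda=m$ for $b\ll m^2$ and to $\Lambda$ of order $\sqrt b$ for $b\gg m^2$.

The expansion in $b$ is asymptotic. It omits the de Haas--van Alphen oscillations contained in Eq.~\eqref{wall}. By the usual estimate \cite{Sho} these carry a factor $z/\sinh z$, with $z=2\pi^2T\mu/b$. For $u$ quarks at $\mu=300$~MeV and $T=15$~MeV, this factor is about $10^{-8}$ at $10^{18}$~G and $0.1$ at $5\times10^{18}$~G. At the latter field, and at $T=0$, Eq.~\eqref{final} describes only the nonoscillating part, and the oscillations may exceed its boundary terms.

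\section{Analytical results: MSQM and MCFL strangelets}
\label{sec3}

The numbers below are evaluations of the preceding formulas for $m_u=m_d=0$ and $m_s=\mu/2$. In this case the strange quark has $h_n=0.268$, $h_t=0.058$ and $h_c=-0.014$. We write $\epsilon=(e\mathcal B/\mu^2)^2$. For $\mu=300$~MeV, $\epsilon=0.0043$ at $10^{18}$~G and $\epsilon=0.108$ at $5\times10^{18}$~G. Coulomb and demagnetizing energies, which are of higher order in $e^2$, are left out.

\subsection{Unpaired phase: stability, size and shape}

For bulk matter, and for slabs normal to the field, the stabilization of the quark gas can be proved at every field and temperature. In a slab of width $L$, Eq.~\eqref{bc} gives $E^2=m^2+k_i^2+2nb$. The $k_i$ solve $k\cos kL+m\sin kL=0$ and do not depend on $b$.

The function $-T\ln[1+e^{-(E\mp\mu)/T}]$ is increasing and concave in $E$, and $E$ is concave in the squared transverse momentum. Their composition is therefore concave. The Landau sum is the trapezoidal rule for the zero-field integral of this function, so it cannot exceed that integral (compare the convexity argument of Ref.~\cite{FLW}). Hence
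\begin{equation}
\Omega^{\rm gas}(\mathcal B)\le\Omega^{\rm gas}(0)
\end{equation}
for all $L$, $m$, $\mu$ and $T$. The inequality carries over to the free energy $F=\max_\mu(\Omega+3\mu A)$.

For a sphere we use Eq.~\eqref{final}. In equilibrium $\Omega+3\mu A$ is stationary in $\mu$, in the radius and in the shape. The second-order shift of $F$ at fixed $A$ is therefore the flavor sum of $\Omega^{(2)}$, evaluated on the zero-field strangelet:
\begin{equation}\label{dF}
F^{(2)}=-\frac{(e\mathcal B)^2V}{6\pi^2}\left[\ln\frac{1.98\,\mu}\Lambda-\frac{0.032}{\mu R}+\frac{0.038}{(\mu R)^2}\right].
\end{equation}
If $\Lambda$ depends on the flavor, $\ln\Lambda$ stands for its mean weighted by $q^2$. The sum of the two finite-size terms is never below $-0.007$. Within the LDM, the field thus lowers the free energy at every radius if $\Lambda<1.9\mu$, which includes the convention of Ref.~\cite{GF}.

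The surface opposes this gain. To see it, write
\[
h_t=2\int_0^1\tau^2\left[(1-x^2\tau^2)^{-1/2}-1\right]d\tau .
\]
This is a series in $x^2$ with positive coefficients and no constant term. For $0<x<1$ it follows that
\begin{equation}\label{ineq}
0<h_t\le\left(\frac\pi2-\frac23\right)x^2<x^2\le h_n .
\end{equation}
At fixed $\mu$ and order $\mathcal B^2$, the field therefore raises the surface tension of degenerate massive quarks at every angle. The sea part alone is negative, because Eqs.~\eqref{wn} and \eqref{wt} are positive for real $p\ge m$. Discarding it would make the increase larger.

A larger radius, attributed in Ref.~\cite{GF} to a relaxed surface, can arise from the bulk alone. For three massless flavors and large $A$, the condition of zero pressure gives
\begin{equation}\label{shift}
\frac{\mu^{(2)}}\mu=-\frac\epsilon{18}\ln\frac{2\mu}\Lambda,\qquad\frac{R^{(2)}}R=\frac\epsilon{54}\left(3\ln\frac{2\mu}\Lambda-1\right).
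\end{equation}

When the curvature energy is small, the shape minimizes $\oint\Omega_s\,dS$ at fixed volume. The Wulff construction gives $R_\parallel/R_\perp=\Omega_s(0)/\Omega_s(\frac\pi2)$ for the semiaxes along and across the field. By Eq.~\eqref{ineq} the strangelet is prolate. Equation~\eqref{BJ} gives $\Omega_s^{(0)}=0.0111\mu^3$, so
\begin{equation}
R_\parallel/R_\perp=1+0.027\,\epsilon .
\end{equation}
The nonoscillating deformation is $0.3\%$ at $5\times10^{18}$~G. This supports the spherical shape assumed in Ref.~\cite{GF}.

\subsection{Paired phase: electric charge}

We adopt the treatment of pairing in Refs.~\cite{MadsenCFL,GF}. The condensate adds a field-independent volume term, the bulk densities of the three flavors are equal, and the level density is that of free quarks. The bulk is then neutral. For large $A$ the charge comes from the deficit of strange quarks at the surface, $Z=-\frac d3\oint\Phi_s(\mu)\,dS$.

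Massless flavors add nothing to $\Phi_s$ at any order in $b$. For the strange quark, Eqs.~\eqref{BJ} and \eqref{Phis} give $\Phi_s^{(0)}=-0.141\mu^2/\pi^2$ and the angular mean $\Phi_s^{(2)}=0.0118\,b^2/(\pi^2\mu^2)$. At fixed $\mu$ and $R$,
\begin{equation}
Z(\mathcal B)/Z(0)=1-0.009\,\epsilon .
\end{equation}
This is a decrease of $0.1\%$ at $5\times10^{18}$~G. The readjustment of $\mu$ and $R$, estimated from Eq.~\eqref{shift}, is at the percent level. The nonoscillating response is thus far smaller than the decrease by one third reported in Ref.~\cite{GF}. For a wall normal to this field the oscillations can also be included. At $T=0$, Eq.~\eqref{normal} has four terms and changes the strange quark deficit by $1.7\%$.

\section{Conclusions}
\label{sec4}

We have derived the liquid drop expansion of a magnetized MIT bag from its boundary value problem. The infrared divergence of earlier treatments is absent, and the surface and curvature terms contain no adjustable cutoff. The surface term is given exactly for any field. Both terms are explicit through order $\mathcal B^2$ for any quark mass and temperature, and the zero-field limit establishes Madsen's curvature formula.

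The results confirm that the field lowers the free energy of strangelets, and they place the effect in the bulk. At order $\mathcal B^2$ the surface tension increases, the drop becomes slightly prolate, and the surface charge hardly changes. In the lowest Landau level a wall tangent to the field has a growing gas tension even for massless quarks, an effect that the replacement rule misses.

Several limitations remain. We have not evaluated Eq.~\eqref{wall} at oblique angles beyond second order, nor the curvature term beyond that order. Both are needed for the quantum oscillations of cold strangelets. Shell effects lie outside the LDM, and pairing has been treated only as a volume term. Finally, a statement on absolute stability at order $\mathcal B^2$ also requires the scale $\Lambda$ and the magnetic response of nuclei.

\end{document}
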